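\documentclass[10pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\rr}{\mathrm r}
\newcommand{\cc}{\mathrm c}
\DeclareMathOperator{\diag}{diag}

\title{Spectral Edges of Regularized Sparse Random Matrices:\\
A Short Proof via Row Exposure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H.-X.~Wang \cite{Wang} recently bounded the extreme singular values and eigenvalues of degree-regularized inhomogeneous random graphs in terms of the variance profile and the degree cutoffs. That proof combines Ihara--Bass formulas with an enumeration of nonbacktracking walks for matrices with dependent entries.

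\smallskip
We give a short, self-contained proof of all three main theorems of that work, with the same leading terms and error terms. It uses neither nonbacktracking matrices nor any counting of walks. We expose the rows one at a time and update a positive definite matrix by an explicit rule. One scalar martingale inequality keeps its diagonal essentially below one, and the positivity of its inverse at the last step is the desired spectral bound. The argument also removes the hypothesis $d\gtrsim\log N$ from the bound on the least singular value.
\end{abstract}

\section{Introduction}

Let $A$ be the adjacency matrix of a sparse Erd\H{o}s--R\'enyi graph with $N$ vertices and mean degree $d$. For $d\gg\log N$, the norm of $A-\E A$ is $(2+o(1))\sqrt d$ \cite{BBK}. For $d\ll\log N$ it is governed by the vertices of largest degree, and deleting them brings it back to order $\sqrt d$ \cite{FO,LLV}. A bipartite graph has a further spectral edge, the least singular value of its centered biadjacency matrix, which is pulled down by columns of small degree.

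Wang \cite{Wang} proved bounds with explicit leading constants for all of these edges after degree regularization. The proof estimates traces of powers of nonbacktracking matrices, with exponents of order $\sqrt d\log N$. Deletion destroys independence, so walks that cross an edge only once no longer have mean zero. They are treated by enumerating core graphs under moment conditions, which must then be verified for each model. The lower edge also requires a random rescaling of the columns.

This paper proves the same theorems by a different route, with three features.
\begin{enumerate}
\item \emph{One argument for all edges.} The three theorems follow from a pair of Loewner inequalities (Proposition~\ref{prop:main}), whose proofs differ by a sign. Besides linear algebra and the maximal inequality for supermartingales, we use only classical estimates for sums of Bernoulli variables.
\item \emph{Regularization by skipping rows.} A deleted row is a step at which no correction is made. The resulting bias is bounded by one application of the Cauchy--Schwarz inequality. No column is rescaled.
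\item \emph{The least singular value at bounded degree.} Theorem~\ref{thm:least} requires $d$ to exceed a constant, where \cite{Wang} requires a large multiple of $\log N$.
\end{enumerate}

\subsection{Random graph models and degree regularization}

Consider a graph on $N$ vertices without loops, whose edges appear independently with probabilities $p_{ij}\le p_\star\mathrel{:=}\max_{k,l}p_{kl}$. Let $A$ be its adjacency matrix. For a scale $d$ specified below, put
\[
 H=\frac{A-\E A}{\sqrt d},\qquad D_i=\sum_jA_{ij},\qquad
 \mu_i=\E D_i,\qquad v_i=\sum_j\E H_{ij}^2 .
\]
In the \emph{Hermitian model}, $d=\overline d=\max_i\mu_i$ and $\overline v=\max_iv_i$. In the \emph{bipartite model}, the vertices are $n$ rows and $m\le n$ columns, every edge joins a row to a column, and $X$ is the $n\times m$ block of $H$. We write $\underline d_\rr,\overline d_\rr$ and $\underline v_\rr,\overline v_\rr$ for the minimum and maximum of $\mu_i$ and of $v_i$ over the rows, and use the subscript $\cc$ for columns. In this model $d=(\underline d_\rr\,\underline d_\cc)^{1/2}$.

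\begin{assumption}[Sparsity]\label{ass}
For a fixed $C_0\ge1$ and a sufficiently large constant $d_0=d_0(C_0)$,
\[
 p_\star\le C_0d/N,\qquad d_0\le d\le N^{1/6}.
\]
\end{assumption}

The hypotheses of \cite{Wang} imply Assumption~\ref{ass}, with the constant called $C_0$ there. Indeed, that paper assumes that $d$ exceeds a large constant and that $d^6\log^3N\le N^{1-\delta}$. In the bipartite model it assumes $n/m\le\Gamma$ and $p_\star\le C_{\rm sp}d/\sqrt{nm}$, and sets $C_0=\max\{1,C_{\rm sp}(\Gamma^{1/2}+\Gamma^{-1/2})\}$. In the Hermitian model it assumes $p_\star\le C_{\rm sp}d/N$ and sets $C_0=\max\{1,C_{\rm sp}\}$.

\paragraph{Regularization.}
Fix an integer degree band $[L,U]$ in the Hermitian model, or bands $[L_\rr,U_\rr]$ and $[L_\cc,U_\cc]$ for rows and columns. In each round, delete all vertices whose degree in the current graph lies outside their band, and stop when there is none. Let $I_\star$ be the set of retained vertices, or let $I_\star,J_\star$ be the sets of retained rows and columns. The regularized matrices are
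\[
 H^{(\tau)}=H_{I_\star,I_\star},\qquad X^{(\tau)}=X_{I_\star,J_\star}.
\]
The original degree of a retained vertex is at most its upper cutoff, and its final degree is at least its lower cutoff. As in \cite{Wang}, we always take $L_\rr=0$. In the bipartite model we therefore have $I_\star=\{i:D_i\le U_\rr\}$.

\subsection{Extreme singular values of regularized rectangular matrices}

In the bipartite model, set $\overline\rho_\rr^{\,2}=\min\{U_\rr/d,\overline v_\rr\}$, $\overline\rho_\cc^{\,2}=\min\{U_\cc/d,\overline v_\cc\}$, and
\begin{align*}
 \varepsilon_N&=\min\Big\{\big([U_\rr-\overline d_\rr]_++[U_\cc-\overline d_\cc]_+\big)/d,\ \sqrt{\log N/d}\Big\},\\
 \sigma_{\rm R}&=\inf_{t\ge(\overline v_\rr\overline v_\cc)^{1/4}}
 \sqrt{t^2+\overline\rho_\rr^{\,2}+\overline\rho_\cc^{\,2}+\overline\rho_\rr^{\,2}\overline\rho_\cc^{\,2}/t^2}.
\end{align*}

\begin{theorem}[Largest singular value]\label{thm:largest}
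Under Assumption~\ref{ass} there is $K=K(C_0)$ such that, for large $N$ and any cutoffs with $L_\rr=0$, with probability at least $1-N^{-1}$,
\[
 \|X^{(\tau)}\|\le\sigma_{\rm R}+K(\varepsilon_N+d^{-1/2}).
\]
\end{theorem}

For the lower edge, fix $C_{\rm cut}>0$ and consider cutoffs with $L_\rr=0$ and
\begin{gather}
 \min\{U_\rr-\overline d_\rr,\ U_\cc-\overline d_\cc\}\ge5\sqrt{C_0d\log d},\label{eq:upper-cut}\\
 (1-p_\star)^2L_\cc/d\ge\underline v_\cc-C_{\rm cut}\sqrt{\log d/d},\qquad L_\cc\le\underline d_\cc.\label{eq:lower-cut}
\end{gather}

\begin{theorem}[Least singular value]\label{thm:least}
Under Assumption~\ref{ass} there is $K=K(C_0,C_{\rm cut})$ such that the following holds for large $N$. If the cutoffs satisfy \eqref{eq:upper-cut} and \eqref{eq:lower-cut}, then with probability at least $1-8C_0d^{-5}-e^{-m/80}-N^{-1}$ we have $I_\star\ne\varnothing$, $|J_\star|\ge m/8$, and
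\begin{equation}\label{eq:least}
 \sigma_{\min}(X^{(\tau)})\ge\Big[\sqrt{\underline v_\cc}-\sqrt{\overline v_\rr}-K(\varepsilon_N+d^{-1/2})\Big]_+ .
\end{equation}
Without thresholding, \eqref{eq:least} holds for $X^{(\tau)}=X$ and $\varepsilon_N=\sqrt{\log N/d}$ with probability at least $1-N^{-1}$.
\end{theorem}

\begin{remark}[Comparison with previous results]
The corresponding theorem of \cite{Wang} assumes in addition that $d\ge c_{\rm deg}\log N$, and has failure probability $Cd^{-3}+e^{-cm}+N^{-1}$. When the margins in \eqref{eq:upper-cut} are of order $\sqrt{d\log d}$, the error in \eqref{eq:least} is $O(\sqrt{\log d/d})$, so the bound is informative for large fixed $d$. Without thresholding, the leading term goes back to Brailovskaya and van Handel \cite{BvH} for $d\gg\log^4N$.
\end{remark}

\subsection{Extreme eigenvalues of regularized Hermitian matrices}

In the Hermitian model, set $\overline\rho^{\,2}=\min\{U/d,\overline v\}$ and $\varepsilon_N=\min\{[U-d]_+/d,\sqrt{\log N/d}\}$.

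\begin{theorem}[Spectral norm]\label{thm:herm}
Under Assumption~\ref{ass} there is $K=K(C_0)$ such that, for large $N$ and any cutoffs $0\le L\le U$, with probability at least $1-N^{-1}$,
\[
 \|H^{(\tau)}\|\le1+\overline\rho^{\,2}+K(\varepsilon_N+d^{-1/2}).
\]
\end{theorem}

\subsection{Loewner inequalities for matrices with deleted rows}

Both models will be reduced to the following setting, with $b$ the size of a typical nonzero entry.

\begin{definition}[Admissible row]\label{def:adm}
Let $\kappa\ge1$ and $b>0$. Let $x$ be a random vector with at most $N$ coordinates, which are real, independent and centered, and let $E$ be an event determined by $x$. The pair $(x,E)$ is \emph{admissible} if
\[
 |x_l|\le b,\qquad \E|x_l|\le\frac{\kappa}{bN},\qquad
 \P(E^c)\le b^2,\qquad \|x\|_1\le\frac\kappa b\ \text{ on }E .
\]
\end{definition}

\begin{proposition}[Loewner inequalities]\label{prop:main}
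For every $\kappa\ge1$ there are $C_\kappa,b_0,N_0>0$ with the following property. Let $N\ge N_0$, $n\le N$, $N^{-1/11}\le b\le b_0$ and $\eta=C_\kappa b$. Let $(x_i,E_i)$, $i\le n$, be independent admissible pairs, and let $Y$ be the matrix with rows $y_i=x_i\one_{E_i}$. Let $Q_\rr$ and $Q_\cc$ be the diagonal matrices of the squared Euclidean norms of the rows and of the columns of $Y$.
\begin{enumerate}
\item[\rm(i)] Suppose $x_i\in\R^{i-1}$, and pad the rows with zeros so that $Y$ is $n\times n$ and strictly lower triangular. With probability at least $1-N^{-2}$,
\[
 Y+Y^*\preceq(1+\eta)(\id+Q_\rr+Q_\cc).
\]
\item[\rm(ii)] Suppose $x_i\in\R^m$ and $\|y_i\|^2\le\gamma$ for all $i$, where $\gamma<1-\eta$ is deterministic. With probability at least $1-N^{-2}$,
\[
 Y^*Y\succeq(1-\gamma-\eta)\big((1-\eta)Q_\cc-(1+\eta)\id\big).
\]
\end{enumerate}
\end{proposition}

The variance sums of $Y$ are not required to be at most one. We may therefore apply (ii) to $X/t$ with $t$ close to $(\overline v_\rr\underline v_\cc)^{1/4}$, even though this can lie below the scale $(\overline v_\rr\overline v_\cc)^{1/4}$ of the nonbacktracking radius bound for $X$. This is why no column rescaling is needed.

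\subsection{Related literature}

\paragraph{Nonbacktracking methods.}
The approach of \cite{Wang} extends the work of Benaych-Georges, Bordenave and Knowles \cite{BBK} and of Dumitriu and Zhu \cite{DZ} on independent entries. Inequalities of the same shape as those in Proposition~\ref{prop:main}, which express the positivity of a Bethe Hessian, are derived from the Ihara--Bass formula in these papers and in \cite{ADK}. Our passage from such inequalities to the theorems, including the degree estimates and the retention argument, follows the elementary parts of \cite{Wang}. What is new is the proof of the inequalities. No result of these papers is used, and we do not reprove the auxiliary nonbacktracking radius bounds of \cite{Wang}.

\paragraph{Barrier methods.}
Following a resolvent through rank-one updates is the method of Batson, Spielman and Srivastava \cite{BSS}. Srivastava and Vershynin \cite{SV} adapted it to random matrices. The work closest to ours is that of Chafa\"i and Tikhomirov \cite{CT}, who obtained the Bai--Yin edges in this way for independent, identically distributed isotropic rows. Our shifts $\delta_i$ in Section~\ref{sec:process} play the role of their regularity shifts. Those arguments follow the trace of the resolvent against a scalar barrier. We follow every diagonal entry, and move a diagonal barrier by the observed squares of the entries. This accommodates sparsity, a variance profile and symmetric matrices.

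\paragraph{Other related ideas.}
Von Soosten and Warzel \cite{vSW} use the fact that a resolvent is close to a martingale along a suitably moving spectral parameter. Jadbabaie, Saberi and Sra \cite{JSS} construct graph signings by inserting vertices one at a time, with a different analysis based on determinants. Lemma~\ref{lem:mart} is a form of Freedman's inequality \cite{Freedman}.

\subsection{Organization}
Section~\ref{sec:main} deduces the theorems from Proposition~\ref{prop:main}, which is proved in Section~\ref{sec:exposure}. Appendix~\ref{app:ret} counts the retained columns, and Appendix~\ref{app:tech} states the classical estimates that we use.

\subsection{Notation}
All matrices are real, and $M^*$ is the transpose. We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_{\rm F}$ for the Frobenius norm, $\preceq$ for the Loewner order, and $M[f]=f^*Mf$. An empty matrix has norm zero. Constants $C$ may change from line to line. They depend only on $C_0$ in Section~\ref{sec:main} (and on $C_{\rm cut}$ in Section~\ref{sec:least}), and only on $\kappa$ in Section~\ref{sec:exposure}.

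\section{Proofs of Main Results}\label{sec:main}

Throughout this section $N$ is large, $\omega=\varepsilon_N+d^{-1/2}$, and $q_i=\sum_jH_{ij}^2$.

\subsection{Degree estimates}

Assumption~\ref{ass} gives $\mu_i\le C_0d$ and $Np_\star^2\le1$. Since $(1-p_\star)^2A_{ij}\le dH_{ij}^2\le A_{ij}+p_{ij}^2$ and $d\,\E H_{ij}^2=p_{ij}-p_{ij}^2$,
\begin{equation}\label{eq:basic}
 q_i\le(D_i+1)/d,\qquad(\mu_i-1)/d\le v_i\le\mu_i/d\le C_0 .
\end{equation}
In the bipartite model, the definition of $d$ also gives $\mu_i\ge d/C_0$, so $v_i\ge1/(2C_0)$, and it gives $\overline v_\rr\overline v_\cc\ge(1-p_\star)^2$. Put $h=4C_0(\sqrt{d\log N}+\log N)$. By Bernstein's inequality (Lemma~\ref{lem:classical}),
\begin{equation}\label{eq:tails}
 \P\big(\pm(D_i-\mu_i)\ge h\big)\le N^{-4},\qquad
 \P\big(D_i-\mu_i\ge5\sqrt{C_0d\log d}\big)\le d^{-6}.
\end{equation}
Hence $\Omega=\{\max_i|D_i-\mu_i|\le h\}$ has probability at least $1-2N^{-3}$.

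Consider one class of vertices (the rows, the columns, or all vertices of the Hermitian model) with its parameters $U,\overline d,\overline\rho$. On $\Omega$, every retained vertex of the class has original degree at most
\[
 U'=\min\{U,\overline d+h\}=\min\{U,\overline d\}+\min\{[U-\overline d]_+,h\}.
\]
The first summand is at most $d\overline\rho^{\,2}+1$. The second is at most $4C_0d\,\varepsilon_N(1+\varepsilon_N)$, whichever of its two possible values $\varepsilon_N$ takes. Thus
\begin{equation}\label{eq:budget}
 (U'+1)/d\le\overline\rho^{\,2}+2/d+4C_0\varepsilon_N(1+\varepsilon_N).
\end{equation}

\subsection{Proof of Theorems~\ref{thm:largest} and~\ref{thm:herm}}

\begin{proof}
\emph{Step 1: Admissible rows.}
Let $t_0=1$ in the Hermitian model and $t_0=(\overline v_\rr\overline v_\cc)^{1/4}$ in the bipartite model, so that $1/2\le t_0\le\sqrt{C_0}$. Put
\[
 t=t_0+\varepsilon_N,\qquad b=1/(t\sqrt d).
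\]
Then $d/4\le b^{-2}\le2C_0d+2\log N$, so $N^{-1/11}\le b\le b_0$. Since $1+\varepsilon_N\le2t$, inequality \eqref{eq:budget} gives $U'\le4C_0(1+\varepsilon_N)^2d\le16C_0b^{-2}$ for each class.

Number all $N$ vertices, fix a sign, and define
\[
 x_i=\pm(H_{ij}/t)_{j<i},\qquad E_i=\Big\{\sum_{j<i}A_{ij}\le16C_0b^{-2}\Big\}.
\]
The sum in $E_i$ has mean and variance at most $C_0d\le4C_0b^{-2}$, so $\P(E_i^c)\le b^2$ by Chebyshev's inequality. Also $|x_{ij}|\le b$ and $\E|x_{ij}|\le2p_\star b\le8C_0/(bN)$, and $\|x_i\|_1\le20C_0/b$ on $E_i$. The pairs are thus independent and admissible with $\kappa=20C_0$.

\smallskip\noindent\emph{Step 2: Restriction to the retained vertices.}
On $\Omega$, the event $E_i$ holds for every $i$ in the set $\mathcal V$ of retained vertices. Hence $Y+Y^*$ agrees with $\pm H/t$ on $\mathcal V\times\mathcal V$. Moreover $(Q_\rr+Q_\cc)_{ii}\le q_i/t^2$. Proposition~\ref{prop:main}(i), applied with both signs, shows that with probability at least $1-2N^{-2}-2N^{-3}\ge1-N^{-1}$ the event $\Omega$ holds and
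\[
 \pm H_{\mathcal V,\mathcal V}\preceq(1+\eta)\diag(t+q_i/t)_{i\in\mathcal V}.
\]
Here $\eta\le Cd^{-1/2}$. By \eqref{eq:basic}, \eqref{eq:budget} and $1+\varepsilon_N\le2t$, a retained vertex whose class has parameter $\overline\rho$ satisfies
\[
 (1+\eta)(t+q_i/t)\le(1+\eta)\big(t_0+\overline\rho^{\,2}/t_0+4/d+9C_0\varepsilon_N\big)
 \le(1+C\omega)(t_0+\overline\rho^{\,2}/t_0).
\]
With $t_0=1$ this proves Theorem~\ref{thm:herm}.

In the bipartite model, let $a_\rr$ and $a_\cc$ be the two values of the last expression. We have shown that $2f^*X^{(\tau)}g\le a_\rr\|f\|^2+a_\cc\|g\|^2$ for all $f,g$, whence $\|X^{(\tau)}\|\le\sqrt{a_\rr a_\cc}$. The infimum defining $\sigma_{\rm R}$ is attained at $t_0$, because $t_0^2\ge\overline\rho_\rr\overline\rho_\cc$. Therefore $\sqrt{a_\rr a_\cc}=(1+C\omega)\sigma_{\rm R}$. As $\sigma_{\rm R}\le C$, Theorem~\ref{thm:largest} follows.
\end{proof}

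\begin{remark}
The Loewner bound above holds for any $t_0\in[1/2,\sqrt{C_0}]$. If $\overline\rho\ge1/2$, the choice $t_0=\overline\rho$ improves the leading term of Theorem~\ref{thm:herm} from $1+\overline\rho^{\,2}$ to $2\overline\rho$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:least}}\label{sec:least}

\begin{proof}
The assertions on the sizes of $I_\star$ and $J_\star$ are Lemma~\ref{lem:ret}. It remains to prove \eqref{eq:least} outside an event of probability $N^{-1}$. We treat both cases together, taking $U_\rr=m$ when there is no thresholding. We may assume that
\begin{equation}\label{eq:wlog}
 K\omega<\sqrt{\underline v_\cc}-\sqrt{\overline v_\rr},
\end{equation}
where $K$ is large compared with the constants below. In particular, $\omega\le\sqrt{C_0}/K$ is small.

\smallskip\noindent\emph{Step 1: Row and column norms.}
For each row let $E_i=\{D_i\le U_\rr'\}$. By \eqref{eq:tails}, $\P(E_i^c)\le d^{-6}+N^{-4}\le2d^{-6}$. On $\Omega$, the event $E_i$ holds exactly when $i\in I_\star$. For a suitable constant $C_1$,
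\begin{align}
 q_i\le(D_i+1)/d&\le\alpha\mathrel{:=}\overline v_\rr+C_1\omega&&\text{on }E_i,\label{eq:alpha}\\
 \sum_{i\in I_\star}X_{ij}^2&\ge\beta\mathrel{:=}\underline v_\cc-C_1\omega&&\text{on $\Omega$, for }j\in J_\star.\label{eq:beta}
\end{align}
The first bound follows from \eqref{eq:budget}. With thresholding, the sum in \eqref{eq:beta} is at least $(1-p_\star)^2L_\cc/d$; we then use \eqref{eq:lower-cut} and the bound $\varepsilon_N\ge\sqrt{\log d/d}$, which follows from \eqref{eq:upper-cut}. Without thresholding, the sum is at least $(1-p_\star)^2(\mu_j-h)/d\ge\underline v_\cc-2C_0p_\star-h/d$, which also suffices.

Since $\overline v_\rr,\underline v_\cc\ge1/(2C_0)$, we get from \eqref{eq:wlog} that
\begin{equation}\label{eq:gap}
 \sqrt\beta-\sqrt\alpha\ge\sqrt{\underline v_\cc}-\sqrt{\overline v_\rr}-C\omega>(K-C)\omega .
\end{equation}
In particular, $1/(2C_0)\le\alpha<\beta\le C_0$.

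\smallskip\noindent\emph{Step 2: The Loewner inequality.}
Put
\[
 t=(\alpha\beta)^{1/4},\qquad \gamma=\sqrt{\alpha/\beta},\qquad
 b=1/(t\sqrt d),\qquad x_i=(X_{ij}/t)_{j\le m}.
\]
Then $d/(2C_0)\le b^{-2}\le C_0d$, so $b$ is in the required range and $\P(E_i^c)\le b^2$. We have $|x_{ij}|\le b$ and $\E|x_{ij}|\le2C_0db/N$. On $E_i$, \eqref{eq:alpha} gives $\|x_i\|_1\le b(D_i+\mu_i)\le2C_0db$ and $\|x_i\|^2\le\gamma$. The pairs are therefore admissible with $\kappa=4C_0^2$. Since $\eta\le C\omega$, \eqref{eq:gap} shows that $\gamma+2\eta<1$.

Apply Proposition~\ref{prop:main}(ii), restrict to $J_\star\times J_\star$, and multiply by $t^2=\gamma\beta$. Using \eqref{eq:beta}, we find that with probability at least $1-N^{-2}-2N^{-3}$,
\[
 (X^{(\tau)})^*X^{(\tau)}\succeq(1-\gamma-\eta)\big((1-\eta)\beta-(1+\eta)\gamma\beta\big)\id
 \succeq\beta(1-\gamma-2\eta)^2\,\id .
\]
Thus $X^{(\tau)}$ has full column rank and $\sigma_{\min}(X^{(\tau)})\ge\sqrt\beta-\sqrt\alpha-2\eta\sqrt\beta$. The first inequality in \eqref{eq:gap} now gives \eqref{eq:least}.
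\end{proof}

\section{Row Exposure and Proof of Proposition~\ref{prop:main}}\label{sec:exposure}

Each part of the proposition says that a certain matrix is positive semidefinite. We construct, row by row, a positive definite matrix whose inverse lies below it. For a positive definite $G$ and a vector $x$, write $V=\diag(x)$ and define the updates
\begin{equation}\label{eq:updates}
 T_+(G,x)=\begin{pmatrix}G+G(xx^*-V^2)G&Gx\\x^*G&1\end{pmatrix},\qquad
 T_-(G,x)=G-G(xx^*-V^2)G .
\end{equation}
The first is used for part (i) and the second for part (ii). The matrix $xx^*-V^2$ has zero diagonal. It therefore has mean zero whenever $x$ has independent centered coordinates, whatever their variances.

We fix
\[
 K_0=301,\qquad R=N^{3/5},\qquad\lambda=N^{1/30},
\]
and assume $b\le b_0\le K_0^{-2}$. The hypothesis $b\ge N^{-1/11}$ gives
\begin{equation}\label{eq:numerics}
 \frac{\lambda R}{b^4N}\le N^{-1/330}=o(1),\qquad\frac N{R^2}=o(b).
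\end{equation}

\begin{definition}[Controlled matrices and good vectors]
A positive definite matrix $G$ of size at most $N$ is \emph{controlled} if $\max_kG_{kk}\le1+K_0b$ and $\|G\|_{\rm F}\le R$. A vector $x$ is \emph{good for $G$} if $\|x\|_\infty\le b$, $\|x\|_1\le\kappa/b$, and
\begin{equation}\label{eq:good}
 \max_k\sum_l|G_{kl}x_l|\le K_0b,\qquad\sum_{k\ne l}G_{kl}x_kx_l\le K_0b .
\end{equation}
\end{definition}

The zero vector is always good. If $G$ is controlled, then
\begin{equation}\label{eq:controlled}
 |G_{kl}|\le2,\qquad\sum_lG_{kl}^2=(G^2)_{kk}\le\|G\|\,G_{kk}\le2R .
\end{equation}

\subsection{Step 1: Inverting one update}

\begin{lemma}[Deterministic update]\label{lem:det}
There is $\eta_0=Cb$ such that the following holds whenever $G$ is controlled and $x$ is good for $G$.
\begin{enumerate}
\item[\rm(i)] $T_+(G,x)$ is positive definite, and
\[
 T_+(G,x)^{-1}\preceq\begin{pmatrix}G^{-1}+(1+\eta_0)V^2&-x\\-x^*&1+\|x\|^2+\eta_0\end{pmatrix}.
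\]
\item[\rm(ii)] If $\|x\|^2\le\gamma<1-\eta_0$, then $T_-(G,x)$ is positive definite, and
\[
 T_-(G,x)^{-1}\preceq G^{-1}-(1-\eta_0)V^2+\frac{xx^*}{1-\gamma-\eta_0}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w=Gx$, and note that $\|x\|^2\le\|x\|_\infty\|x\|_1\le\kappa$. The norm of a symmetric matrix is at most its largest absolute row sum. Hence \eqref{eq:good} and the bound on the diagonal of $G$ give
\[
 \|VGV\|\le K_0b^2\le\tfrac12,\qquad\|Vw\|\le\|x\|\,\|w\|_\infty\le Cb,\qquad G[x]\le\|x\|^2+Cb .
\]
For $s=\pm1$, let $P=G-sGV^2G$. It is positive definite, since $\|G^{1/2}V^2G^{1/2}\|=\|VGV\|<1$. By the Woodbury identity,
\[
 P^{-1}=G^{-1}+sV(\id-sVGV)^{-1}V\preceq G^{-1}+(s+2K_0b^2)V^2 .
\]
Evaluate this at $f-\phi w$, where $f$ is a vector and $\phi\in\R$. We have
\begin{gather*}
 G^{-1}[f-\phi w]=G^{-1}[f]-2\phi\,x^*f+\phi^2G[x],\\
 \big|\,\|Vf-\phi Vw\|^2-\|Vf\|^2\big|\le Cb\big(\|Vf\|^2+\phi^2\big).
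\end{gather*}
For a suitable $\eta_0=Cb$, it follows that
\begin{equation}\label{eq:key}
 P^{-1}[f-\phi w]\le G^{-1}[f]+(s+\eta_0)\|Vf\|^2-2\phi\,x^*f+(\|x\|^2+\eta_0)\phi^2 .
\end{equation}

For (i), take $s=1$. Then $P$ is the Schur complement of the corner entry $1$ in $T_+$. So $T_+\succ0$ and $T_+^{-1}[(f,\phi)]=P^{-1}[f-\phi w]+\phi^2$, and \eqref{eq:key} is the claim.

For (ii), take $s=-1$, so that $T_-=P-ww^*$. With $f=0$, \eqref{eq:key} gives $P^{-1}[w]\le\gamma+\eta_0<1$. Hence $T_-\succ0$, and the Sherman--Morrison formula gives
\[
 T_-^{-1}[f]=P^{-1}[f]+\frac{(w^*P^{-1}f)^2}{1-P^{-1}[w]}
 =\max_{\phi\in\R}\big(P^{-1}[f-\phi w]-\phi^2\big).
\]
Insert \eqref{eq:key}, replace $\|x\|^2$ by $\gamma$, and maximize over $\phi$.
\end{proof}

\subsection{Step 2: One random row}

\begin{lemma}[Martingale inequality]\label{lem:mart}
Let $\xi_1,\dots,\xi_r$ be adapted to a filtration, with $|\xi_i|\le a$, and let $\E_{i-1}$ denote conditional expectation given the past. With probability at least $1-N^{-5}$,
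\[
 \sum_{i\le j}\xi_i\le150a+\sum_{i\le j}\E_{i-1}\Big[\xi_i+\frac\lambda a\xi_i^2\Big]\qquad\text{for all }j\le r .
\]
\end{lemma}

\begin{proof}
Let $\theta=(\log\lambda)/a$. For $|\xi|\le a$, the exponential series and the bound $\lambda-1\le\lambda\log\lambda$ give
\[
 e^{\theta\xi}\le1+\theta\xi+(\xi/a)^2(\lambda-1)\le1+\theta(\xi+\lambda\xi^2/a).
\]
So $\exp\big(\theta\sum_{i\le j}(\xi_i-\E_{i-1}[\xi_i+\lambda\xi_i^2/a])\big)$ is a positive supermartingale started at $1$. By the maximal inequality, it ever exceeds $e^{150\theta a}=N^5$ with probability at most $N^{-5}$.
\end{proof}

\begin{lemma}[Random update]\label{lem:row}
Let $G$ be a fixed controlled matrix, and let $(x,E)$ be admissible. Put $z=x$ if $E$ holds and $x$ is good for $G$, and $z=0$ otherwise. Let $\Delta_k=\big(G(zz^*-\diag(z)^2)G\big)_{kk}$. Then
\begin{enumerate}
\item[\rm(i)] $\P(z\ne x\one_E)\le2N^{-4}$;
\item[\rm(ii)] $|\Delta_k|\le b$ and $\displaystyle|\E\Delta_k|+\frac\lambda b\E\Delta_k^2\le\frac{3\kappa b}N(G^2)_{kk}$ for every $k$.
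\end{enumerate}
\end{lemma}

\begin{proof}
Admissibility gives $\E x_l^2\le\kappa/N$.

(i) We must check \eqref{eq:good} on $E$. For each $k$, apply Lemma~\ref{lem:mart} to $\xi_l=|G_{kl}x_l|$ with $a=2b$. By \eqref{eq:controlled} and \eqref{eq:numerics}, outside an event of probability $N^{-4}$ we have, for all $k$,
\[
 \sum_l|G_{kl}x_l|\le300b+\frac{\kappa\sqrt{2RN}}{bN}+\frac{\lambda\kappa R}{bN}=(300+o(1))b\le K_0b .
\]
Next let $g_k=\sum_{l<k}G_{kl}x_l$. Apply Lemma~\ref{lem:mart} with $a=2b$ to the martingale differences $\xi_k=2x_kg_k\one_{\{|g_k|\le1\}}$. Outside an event of probability $N^{-5}$,
\[
 \sum_k\xi_k\le300b+\frac{2\lambda\kappa}{bN}\|g\|^2 .
\]
When the first bound holds, all $|g_k|\le1$, so the left side equals $\sum_{k\ne l}G_{kl}x_kx_l$. The vector $g$ is a combination, with coefficients $x_l$, of truncated columns of $G$. On $E$ we thus have $\|g\|\le\|x\|_1\sqrt{2R}\le\kappa\sqrt{2R}/b$. By \eqref{eq:numerics}, the right side is then at most $(300+o(1))b\le K_0b$.

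(ii) First, $|\Delta_k|\le(\sum_l|G_{kl}z_l|)^2\le K_0^2b^2\le b$. Next, $\Delta_k=\zeta\one_{\{z=x\}}$, where $\zeta=\sum_{l\ne l'}G_{kl}G_{kl'}x_lx_{l'}$. By independence,
\[
 \E\zeta=0,\qquad
 \E\zeta^2=2\sum_{l\ne l'}G_{kl}^2G_{kl'}^2\,\E x_l^2\,\E x_{l'}^2\le2\Big(\frac\kappa N(G^2)_{kk}\Big)^2 .
\]
By (i), $\P(z\ne x)\le b^2+2N^{-4}\le2b^2$. The Cauchy--Schwarz inequality therefore gives
\[
 |\E\Delta_k|=\big|\E\,\zeta\one_{\{z\ne x\}}\big|\le\frac{2\kappa b}N(G^2)_{kk}.
\]
Finally, by \eqref{eq:controlled} and \eqref{eq:numerics},
\[
 \frac\lambda b\E\Delta_k^2\le\frac\lambda b\E\zeta^2
 \le\frac{4\kappa\lambda R}{b^2N}\cdot\frac{\kappa b}N(G^2)_{kk}\le\frac{\kappa b}N(G^2)_{kk}.\qedhere
\]
\end{proof}

\subsection{Step 3: Iteration and conclusion}\label{sec:process}

Before each update we add a small multiple of the identity to the inverse. This shift absorbs the error in Lemma~\ref{lem:row}(ii) and enforces the bound on the Frobenius norm.

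\begin{proof}[Proof of Proposition~\ref{prop:main}]
Set $\eta=\eta_0+7\kappa b$. Upper signs refer to part (i) and lower signs to part (ii).

\smallskip\noindent\emph{The process.}
Let $W_0$ be the empty matrix in part (i) and the $m\times m$ identity in part (ii). Given $W_{i-1}\succ0$, let $\delta_i$ be the least number such that $\delta_i\ge6\kappa b/N$ and
\[
 G_i=(W_{i-1}^{-1}+\delta_i\id)^{-1}\qquad\text{satisfies}\qquad\|G_i\|_{\rm F}\le R .
\]
By continuity, either $\delta_i=6\kappa b/N$ or $\|G_i\|_{\rm F}=R$. Put $z_i=x_i$ if $G_i$ is controlled, $E_i$ holds, and $x_i$ is good for $G_i$. Otherwise put $z_i=0$. Define
\[
 W_i=T_\pm(G_i,z_i).
\]
Then $W_i\succ0$: this is clear if $z_i=0$, and follows from Lemma~\ref{lem:det} otherwise. Both $\delta_i$ and $G_i$ are determined by $x_1,\dots,x_{i-1}$.

\smallskip\noindent\emph{The diagonal.}
Write $S_{ik}=(G_i^2)_{kk}$ and $\Delta_{ik}=\big(G_i(z_iz_i^*-\diag(z_i)^2)G_i\big)_{kk}$. In part (i), coordinate $k$ is created at step $k$, and we set both quantities to zero for $i\le k$. The matrices $G_i\preceq W_{i-1}$ commute, so $W_{i-1}-G_i=\delta_iW_{i-1}G_i\succeq\delta_iG_i^2$. For every coordinate $k$ of $W_{i-1}$, \eqref{eq:updates} therefore gives
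\begin{equation}\label{eq:step}
 (W_i)_{kk}\le(W_{i-1})_{kk}-\delta_iS_{ik}\pm\Delta_{ik}.
\end{equation}
Moreover,
\[
 |\Delta_{ik}|\le b,\qquad\E_{i-1}\Big[\pm\Delta_{ik}+\frac\lambda b\Delta_{ik}^2\Big]\le\tfrac12\delta_iS_{ik}.
\]
This is Lemma~\ref{lem:row}(ii) when $G_i$ is controlled, and otherwise $\Delta_{ik}=0$.

Every diagonal entry starts at $1$. Sum \eqref{eq:step} over $i$, and apply Lemma~\ref{lem:mart} to $(\pm\Delta_{ik})_i$ with $a=b$, for each $k$. With probability at least $1-N^{-4}$,
\begin{equation}\label{eq:invariant}
 (W_j)_{kk}+\frac12\sum_{i\le j}\delta_iS_{ik}\le1+150b
 \qquad\text{for all $j\le n$ and all coordinates $k$ of $W_j$.}
\end{equation}

This has two consequences. First, every $G_i\preceq W_{i-1}$ is controlled. By Lemma~\ref{lem:row}(i), the probability that some controlled $G_i$ has $z_i\ne y_i$ is at most $2N^{-3}$. So with probability at least $1-N^{-2}$, \eqref{eq:invariant} holds and $z_i=y_i$ for all $i$. We work on this event.

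Second, summing \eqref{eq:invariant} over $k$ at $j=n$ gives $\sum_i\delta_i\|G_i\|_{\rm F}^2\le4N$. Since $\|G_i\|_{\rm F}=R$ whenever $\delta_i>6\kappa b/N$, \eqref{eq:numerics} yields
\[
 \sum_i\delta_i\le6\kappa b+4N/R^2\le7\kappa b .
\]

\smallskip\noindent\emph{The inverse.}
Apply Lemma~\ref{lem:det} to each pair $(G_i,y_i)$, substitute $G_i^{-1}=W_{i-1}^{-1}+\delta_i\id$, and iterate. The matrices $\diag(y_i)^2$ add up to $Q_\cc$. In part (i) we obtain
\[
 0\prec W_n^{-1}\preceq(1+\eta_0+7\kappa b)\id+Q_\rr+(1+\eta_0)Q_\cc-Y-Y^*,
\]
and in part (ii),
\[
 0\prec W_n^{-1}\preceq(1+7\kappa b)\id-(1-\eta_0)Q_\cc+\frac{Y^*Y}{1-\gamma-\eta_0}.
\]
These imply the two stated inequalities.
\end{proof}

\appendix

\section{Vertex Retention}\label{app:ret}

The argument below is that of \cite{Wang}. We include it because it does not need $d\gtrsim\log N$.

\begin{lemma}[Retained columns]\label{lem:ret}
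Suppose that Assumption~\ref{ass} and \eqref{eq:upper-cut} hold, with $L_\rr=0$ and $L_\cc\le\underline d_\cc$. Then $I_\star\ne\varnothing$ and $|J_\star|\ge m/8$ with probability at least $1-8C_0d^{-5}-e^{-m/80}$.
\end{lemma}

\begin{proof}
Call a column $j$ \emph{typical} if $\mu_j\le D_j\le U_\cc$. The variance of $D_j$ is at least $d/(2C_0)$. By Lemma~\ref{lem:classical}(ii) and \eqref{eq:tails}, each column is typical with probability at least $1/3$, and these events are independent. By Lemma~\ref{lem:classical}(i) with $\sigma^2\le m/4$ and $a=m/12$, at least $m/4$ columns are typical, except with probability $e^{-m/80}$.

Let $Z$ be the number of edges at deleted rows. Summing over rows $i$ and columns $j$, and using \eqref{eq:tails},
\[
 \E Z=\sum_{i,j}p_{ij}\,\P(D_i-A_{ij}\ge U_\rr)\le C_0dm\cdot d^{-6}.
\]
So $Z<m/8$, except with probability $8C_0d^{-5}$. On both events, at least $m/8$ typical columns have all their neighbors in $I_\star$. The degree of such a column never changes and lies in $[L_\cc,U_\cc]$, so the column is retained. Its degree is positive, so $I_\star\ne\varnothing$.
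\end{proof}

\section{Technical Lemmas}\label{app:tech}

\begin{lemma}[Sums of Bernoulli variables]\label{lem:classical}
Let $S$ be a finite sum of independent Bernoulli variables, with variance $\sigma^2$.
\begin{enumerate}
\item[\rm(i)] \emph{(Bernstein, \cite[Section~2.8]{HDP}.)} For $a>0$ and either sign,
\[
 \P\big(\pm(S-\E S)\ge a\big)\le\exp\Big(-\frac{a^2}{2\sigma^2+2a/3}\Big).
\]
\item[\rm(ii)] \emph{(Berry--Esseen, \cite[Section~XVI.5]{Feller}.)} If $\sigma>0$, then $\P(S\ge\E S)\ge1/2-C/\sigma$, where $C$ is an absolute constant.
\end{enumerate}
\end{lemma}

\end{document}
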